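\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Four-term progressions]{Four-term arithmetic progressions in sumsets of geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett has determined the five-term arithmetic progressions of integers of the form $a^x+b^y$, where $b>a>1$. We treat progressions of length four. Apart from an effectively computable finite set of exceptions, over all pairs $(a,b)$ together, each belongs to one of three explicit types, and only one type occurs when $a\geq 4$. We deduce an asymptotic formula for the number of pairs $(a,b)$ admitting such a progression. We also prove Bennett's two conjectures on the pairs admitting infinitely many progressions of length three or four.
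\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

For integers $b>a>1$, write
$$
S_{a,b}=\{a^x+b^y \; : \; x,y\in\mathbb Z,\ x,y\geq 0\}.
$$
Chen, Huang and Zhang \cite{CHZ} proved that $S_{2,3}$ contains an arithmetic progression of length $6$, but none of length $7$. Bennett \cite{Be} went on to find every $5$-term progression $N,N+D,\ldots,N+4D$ in every $S_{a,b}$. His list consists of two one-parameter families, with $a=2$ and $a=3$, and nine sporadic quadruples $(a,b,N,D)$.

Progressions of length $4$ are far more plentiful, and occur for every $a$. Several families are exhibited in Section 9 of \cite{Be}, but their characterization is left open there, and it is pointed out in Section 3 of that paper that its method appears to need a fifth term. Our main result describes all of them, up to finitely many.

\begin{thm}\label{main}
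There is an effectively computable absolute constant $C$ with the following property. Let $b>a>1$ be integers, and let $N$ and $D$ be positive integers with $N+3D>C$. Then
$$
N+iD\in S_{a,b}\quad\mbox{for all } i\in\{0,1,2,3\}
$$
if and only if there are nonnegative integers $s,t,y,z$ for which one of the following holds:
\begin{enumerate}
\item[(I)] $N=a^s+b^z$ and $\{D,2D\}=\{a^t-a^s,\ b^y-b^z\}$;
\item[(II)] $a=2$, $N=2^s+b^y$, $D=2^s$ and $b^y-b^z=2^t-3\cdot 2^s$;
\item[(III)] $a=3$, $N=3^{s+1}+b^z$, $D=3^t-3^s$ and $b^y-b^z=3^t+3^s$.
\end{enumerate}
\end{thm}

That these conditions suffice, whatever the size of $N+3D$, is immediate. In case (I), the progression is the sumset $\{a^s,a^t\}+\{b^z,b^y\}$. In cases (II) and (III), it is
$$
2^s+b^y,\ 2^{s+1}+b^y,\ 2^t+b^z,\ 2^{s+2}+b^y
\quad\mbox{and}\quad
3^{s+1}+b^z,\ 3^s+b^y,\ 3^t+b^y,\ 3^{t+1}+b^z,
$$
respectively. The constant $C$ depends on neither $a$ nor $b$. Since every $4$-term progression satisfies $b<N+3D$, the theorem omits only finitely many quadruples $(a,b,N,D)$ in total. Some must be omitted: the progression $41,65,89,113$ in $S_{2,9}$ is of none of the three types.

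Theorem \ref{main} is precise enough to count the pairs that occur.

\begin{cor}\label{count}
For every $\varepsilon>0$, the number of pairs $1<a<b\leq X$ for which $S_{a,b}$ contains a $4$-term arithmetic progression is
$$
\frac X2+5\sqrt{\frac X2}+O_\varepsilon\big(X^{1/3+\varepsilon}\big).
$$
\end{cor}

For three terms, we determine the infinite families inside a single set $S_{a,b}$ with independent bases.

\begin{thm}\label{three}
There is an effectively computable absolute constant $C'$ with the following property. Let $b>a>1$ be multiplicatively independent integers. If $a=2$ and $b=2^k+1$, discard the progressions which, read in one direction or the other, are
\begin{equation}\label{fam}
\beta,\ 2^j+\beta,\ 2^{j+1}+\beta\qquad\mbox{or}\qquad 2\beta-1,\ 2^j+\beta,\ 2^{j+1}+1,
\end{equation}
where $j\geq0$, and $\beta=b$ or $(b,\beta)=(3,9)$. Then at most $C'$ three-term arithmetic progressions remain in $S_{a,b}$, and their terms are at most $\exp(C'(\log b)^{11})$.
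\end{thm}

The two equivalences below were conjectured in \cite{Be} (Sections 1 and 9), where the ``if'' parts are proved. It is also observed there that, for $a>2$, ineffective finiteness statements follow from the theory of $S$-unit equations.

\begin{cor}\label{conj}
Let $b>a>1$. The set $S_{a,b}$ contains infinitely many $3$-term arithmetic progressions if and only if $a$ and $b$ are multiplicatively dependent or $(a,b)=(2,2^k+1)$. It contains infinitely many $4$-term arithmetic progressions if and only if $(a,b)=(2^d,2^c)$ with $\gcd(c,d)=1$. For either length, the number of progressions, when finite, is bounded by an absolute constant.
\end{cor}

As in \cite{Be} and \cite{CHZ}, we pay attention to where the largest powers occur. With only four terms, however, considerations of size leave systems of equations in which $a$ and $b$ are unbounded. We use a method of Stewart \cite{St} to bound all exponents by a fixed power of $\log b$. Congruences to moduli such as $b-1$ then force linear \emph{equations} between the exponents, and these turn out to be inconsistent. No machine computation is used.

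Section \ref{prelim} collects the results we quote, and Section \ref{expo} bounds the exponents. Sections \ref{two} and \ref{dep} treat two elementary cases, in which the three types appear. In Sections \ref{aux} and \ref{rest}, we show that nothing else happens for large $b$. The remaining statements are proved in Sections \ref{secthree} and \ref{families}.

%------------------------------
\section{Notation and preliminary results}\label{prelim}
%------------------------------

Powers have nonnegative integer exponents, and progressions are nonconstant. Unless a subscript indicates otherwise, implied constants are absolute and effectively computable. The phrase ``$b$ is large'' means that $b$ exceeds such a constant. We put
$$
L=\log b,\qquad K=L^{12},\qquad [k]_X=1+X+\cdots+X^{k-1}.
$$
The terms of a progression in $S_{a,b}$ are written as
$$
T_i=N+iD=A_i+B_i,\qquad A_i=a^{x_i},\quad B_i=b^{y_i}.
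$$
We sometimes reverse a progression, which changes the sign of $D$.

Two simple facts about the powers of an integer $g\geq2$ will be used freely. First, no three of them form a progression. Hence neither the $A_i$ nor the $B_i$ are constant on three consecutive indices. Secondly, an integer $T$ has at most one representation $P+Q$ with $P\geq Q$ powers of $g$, since $P<T\leq 2P$.

Consider a sum $c_1G_1+\cdots+c_kG_k$, where $k\leq4$, the $c_i$ are integers with $1\leq|c_i|\leq3$, and $G_1\geq\cdots\geq G_k$ are powers of $g$. Call it \emph{reduced} if none of the partial sums $S_j=c_1G_1+\cdots+c_jG_j$ vanishes. We can reduce any nonzero sum, without changing its value, by deleting its longest vanishing initial segment.

\begin{lem}\label{red}
In a reduced sum, $G_1/64\leq|S_j|\leq12G_1$ for $1\leq j\leq k$.
\end{lem}

\begin{proof}
The upper bound is clear. Since $S_{j+1}$ is a nonzero multiple of $G_{j+1}$, we have $|S_j|\leq|S_{j+1}|+3G_{j+1}\leq4|S_{j+1}|$. The lower bound follows from $|S_1|\geq G_1$.
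\end{proof}

We quote three results. The first is a standard consequence of the main theorem of \cite{BW}, and is the only one needed for Theorem \ref{main}. For a nonzero rational $p/q$ in lowest terms, put $\operatorname{ht}(p/q)=\max\{1,\log|p|,\log|q|\}$.

\begin{prop}[Baker and W\"ustholz]\label{baker}
Let $r\leq3$, let $\alpha_1,\ldots,\alpha_r$ be nonzero rationals, and let $k_1,\ldots,k_r$ be integers of absolute value at most $n$, where $n\geq3$. If $\Theta=\alpha_1^{k_1}\cdots\alpha_r^{k_r}\neq1$, then
$$
\log|\Theta-1|\geq-C_0\operatorname{ht}(\alpha_1)\cdots\operatorname{ht}(\alpha_r)\log n,
$$
where $C_0$ is an effectively computable absolute constant.
\end{prop}

The other two are special cases of Theorem 1.1 of \cite{ESS} and Theorem 3 of \cite{CCDN}.

\begin{prop}[Evertse, Schlickewei and Schmidt]\label{ess}
Let $c_1,\ldots,c_n\in\mathbb Q^*$ and let $\Gamma$ be a subgroup of $(\mathbb Q^*)^n$ of rank $r$. The equation $c_1u_1+\cdots+c_nu_n=1$ has at most $\exp((6n)^{3n}(r+1))$ solutions $(u_1,\ldots,u_n)\in\Gamma$ without vanishing subsums.
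\end{prop}

\begin{prop}[Castryck, Cluckers, Dittmann and Nguyen]\label{ccdn}
If $F\in\mathbb Q[u,v]$ is irreducible of degree $e$ and $X\geq1$, then $F$ has $O(e^3X^{1/e}(\log X+e))$ integer zeros with $|u|,|v|\leq X$.
\end{prop}

%------------------------------
\section{Bounding the exponents}\label{expo}
%------------------------------

The argument of this section is the one introduced by Stewart \cite{St} for integers with few nonzero digits in two bases; see also \cite{Zi}. We give the details because we need the dependence on the bases.

\begin{prop}\label{stewart}
Let $b>a>1$ be multiplicatively independent, and let $T_0,T_1,T_2$ be a progression in $S_{a,b}$. Then the integer
\begin{equation}\label{M}
M=A_0-2A_1+A_2=-B_0+2B_1-B_2
\end{equation}
is nonzero, and $\log|M|\ll L^{11}$.
\end{prop}

\begin{proof}
If $M=0$, then the $A_i$ are equal and so are the $B_i$, which is impossible. Put $H=\log|M|$, and assume, as we may, that $H\geq3$. Reduce both sums in (\ref{M}). Let $P_1\geq\cdots\geq P_k$ be the surviving powers of $a$, and $Q_1\geq\cdots\geq Q_l$ those of $b$. Denote the corresponding partial sums by $S_i$ and $S'_j$, and set $P_{k+1}=Q_{l+1}=0$. By Lemma \ref{red}, all of $P_1$, $Q_1$, $|S_i|$ and $|S'_j|$ are $\asymp|M|$. Write $P_1=a^x$ and $Q_1=b^y$, so that $x,y\ll H$.

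For $i\leq k$ and $j\leq l$, put $h_{ij}=1+\log(P_1/P_i)+\log(Q_1/Q_j)$. Then
$$
\frac{S_i}{S'_j}=\gamma a^xb^{-y},\quad\mbox{where}\quad\gamma=\frac{S_i/P_1}{S'_j/Q_1}\quad\mbox{and}\quad\operatorname{ht}(\gamma)\ll h_{ij}.
$$
Since $S_k=S'_l$, we also have
$$
|S_i/S'_j-1|\ll\max\{P_{i+1}/P_1,\ Q_{j+1}/Q_1\}.
$$
If $S_i\neq S'_j$, Proposition \ref{baker} shows that this maximum is at least $\exp(-O(L^2h_{ij}\log H))$. We can then increase one of $i,j$ by $1$, keeping $i\leq k$ and $j\leq l$, while multiplying $h_{ij}$ by $O(L^2\log H)$. Starting from $h_{11}=1$, after at most four steps we reach a pair with
$$
S_i=S'_j\quad\mbox{and}\quad h_{ij}\ll(L^2\log H)^4.
$$
For this pair and every prime $p$,
$$
y\operatorname{ord}_p(b)-x\operatorname{ord}_p(a)=\operatorname{ord}_p(\gamma).
$$
By multiplicative independence, some two of these equations have nonzero determinant, and Cramer's rule gives $y\ll Lh_{ij}$. Thus $H\ll1+yL\ll L^{10}(\log H)^4$, whence $H\ll L^{11}$.
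\end{proof}

\begin{cor}\label{bound}
If $a$ and $b$ are multiplicatively independent, every term $T_i$ of a $4$-term progression in $S_{a,b}$ satisfies $\log T_i\ll L^{11}$. In particular, if $b$ is large, all $x_i$ and $y_i$ are at most $K-1$.
\end{cor}

\begin{proof}
Take $D>0$ and apply Proposition \ref{stewart} to $T_1,T_2,T_3$. As $b>2$, the sum $B_1-2B_2+B_3$ has no vanishing subsum, so $B_1,B_2,B_3\leq64|M|$ by Lemma \ref{red}. At least one of $A_1,A_2,A_3$ survives reduction and obeys the same bound. Hence $T_1\leq128|M|$, and $T_3<3T_1$.
\end{proof}

%------------------------------
\section{Two powers of $b$}\label{two}
%------------------------------

\begin{prop}\label{twoprop}
Let $b>a>1$. A $4$-term progression in $S_{a,b}$ for which the $B_i$ take at most two values is, when written in increasing order, of type {\rm (I)}, {\rm (II)} or {\rm (III)}.
\end{prop}

\begin{proof}
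Note first that if $P,Q,R$ are powers of $a$, not all equal, then
\begin{equation}\label{124}
2P+R=3Q\quad\Longrightarrow\quad a=2,\ Q=2P,\ R=4P.
\end{equation}
Indeed, $P<3Q/2$ and $P\neq Q$, so $P<Q<R<3Q$, which forces $R=2Q$.

The values of the $B_i$ divide the indices into two classes, neither containing three consecutive indices. If one class has three elements, we may reverse so that $B_0=B_1=B_3$. Then $2A_0+A_3=3A_1$, so (\ref{124}) gives $a=2$ and $D=A_0=2^s$, say. Now $N=2^s+B_0$, and the equation $N+2D=A_2+B_2$ gives (II).

In the remaining cases, take $D>0$. If the classes are $\{0,1\},\{2,3\}$ or $\{0,2\},\{1,3\}$, then $T_0+T_3=T_1+T_2$ gives $A_0+A_3=A_1+A_2$, so that $\{A_0,A_3\}=\{A_1,A_2\}$. In the first case $A_0=A_2$, so $D=A_1-A_0$ and $2D=B_2-B_0$. In the second $A_0=A_1$, so $D=B_1-B_0$ and $2D=A_2-A_0$. Both give (I).

Finally, let $B_0=B_3$ and $B_1=B_2$, so that
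$$
A_3-A_0=3(A_2-A_1)=3D.
$$
If $A_0<A_1$, this is impossible modulo $aA_0$. If $A_0=A_1$, then (\ref{124}) gives $a=2$ and $D=A_0$, and we have (II) as before. If $A_0>A_1$, reduction modulo $aA_1$ shows that $a=3$. Comparing powers of $3$, we obtain $A_0=3A_1$. Then $T_1-T_0=D$ becomes $B_1-B_0=A_2+A_1$, and we have (III).
\end{proof}

%------------------------------
\section{Dependent bases}\label{dep}
%------------------------------

\begin{prop}\label{depprop}
Let $b>a>1$ be multiplicatively dependent. If $S_{a,b}$ contains a $4$-term progression, then $(a,b)=(2^d,2^c)$ with $\gcd(c,d)=1$, and the progression is of type {\rm (I)}.
\end{prop}

\begin{proof}
Write $(a,b)=(g^d,g^c)$ with $g$ an integer and $\gcd(c,d)=1$. Take $D>0$, and write $T_i=P_i+Q_i$ with $P_i\geq Q_i$ powers of $g$. The $P_i$ are nondecreasing, and $P_1,P_2,P_3$ are not all equal. Put $P=P_1$. Since $P_2<T_2<2T_1\leq4P$, we have $P_2\in\{P,2P,3P\}$.

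If $P_2=3P$, then $g=3$, and $T_1>3P/2$ forces $T_1=2P$. Thus $4P<T_3=2T_2-T_1<6P$. No sum of two powers of $3$ lies in this interval.

If $P_2=P$, then $P<P_3<T_3=2T_2-T_1<3P$, so $g=2$ and $P_3=2P$. Now $2Q_2=P+Q_1+Q_3$, whence $Q_2=P$ and $Q_1=Q_3=P/2$. The progression is
\begin{equation}\label{d1}
P,\ 3P/2,\ 2P,\ 5P/2.
\end{equation}

If $P_2=2P$, then again $g=2$. Put $Q=Q_2$. From $T_0=2Q_1-Q>0$ we get $Q\leq Q_1\leq P$. Hence $T_3=3P+2Q-Q_1\leq4P$, so $P_3=2P$ and $Q_1+Q_3=P+2Q$. If $Q_1\neq2Q$, it follows that $Q_1=P$. Since $T_0=2P-Q$ is a sum of two powers of $2$ and $P\neq 2Q$, we then have $Q=P$, and the progression is
\begin{equation}\label{d2}
P,\ 2P,\ 3P,\ 4P.
\end{equation}
If instead $Q_1=2Q$, the progression is
\begin{equation}\label{d3}
3Q,\ P+2Q,\ 2P+Q,\ 3P.
\end{equation}

Both (\ref{d1}) and (\ref{d2}) contain $P$ and $2P$. These can lie in $S_{a,b}$ only if $P/2$ and $P$ are both powers of $b$, contrary to $b\geq4$. In (\ref{d3}), exactly one of $Q,2Q$ is a power of $b$, and the other is a power of $a$. The same holds for $P,2P$. The two middle terms show that the powers of $b$ are either $Q,P$ or $2Q,2P$. As $D=P-Q$, we have (I).
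\end{proof}

%------------------------------
\section{Two auxiliary systems}\label{aux}
%------------------------------

In this section and the next, $a$ and $b$ are multiplicatively independent and $b$ is large. In particular, any fixed power of $K$ is negligible beside any fixed positive power of $b$.

The first lemma says that two solutions of Pillai's equation $a^x-b^y=\kappa$ cannot be followed by an approximate third. Playing two approximations to $\log b/\log a$ against each other, as we do here, is a familiar device in the study of that equation; compare \cite{BeP}.

\begin{lem}\label{pillai}
Let $x>x'$, $m>y>y'$ and $n$ be nonnegative integers, all at most $K$, with
$$
a^x-b^y=a^{x'}-b^{y'}=\kappa.
$$
Put $E=a^x-a^{x'}=b^y-b^{y'}$. Then $|a^n-b^m-\kappa|>2E$.
\end{lem}

\begin{proof}
Suppose first that $mx=ny$. Write $m/y=n/x=\mu/\eta$ in lowest terms, so that $\mu>\eta\geq1$. The integers $X=a^{x/\eta}$ and $Y=b^{y/\eta}$ are distinct, and
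$$
a^n-b^m-\kappa=f(X)-f(Y),\quad\mbox{where}\quad f(t)=t^\mu-t^\eta=t^\eta(t-1)[\mu-\eta]_t.
$$
With $W=\min\{X,Y\}$, we have $W^\eta>E$ and
$$
|f(X)-f(Y)|\geq f(W+1)-f(W)\geq(W+1)^\eta W-W^\eta(W-1)\geq2W^\eta,
$$
as required.

Now let $mx\neq ny$, and suppose that the conclusion fails. As $a^x\leq2E<2b^y$, we have $|\kappa|<b^y$, and so $|a^n-b^m|<3b^y$. With $s=x-x'$, it follows that
$$
a^nb^{-m}=1+O(1/b)\quad\mbox{and}\quad a^x(1-a^{-s})b^{-y}=1+O(1/b).
$$
Eliminating the powers of $b$ gives
\begin{equation}\label{theta}
\Theta=a^{mx-ny}(1-a^{-s})^m=1+O(K/b).
\end{equation}
The first factor lies outside $(1/2,2)$ and the second lies in $[1-Ka^{-s},1]$. Hence $a^s\leq3K$. If $\Theta\neq1$, Proposition \ref{baker} gives $|\Theta-1|\geq\exp(-O((\log K)^3))$. This contradicts (\ref{theta}), because $\log K=12\log\log b$. So $\Theta=1$, and since $a^s-1$ is coprime to $a$, we must have $a^s=2$.

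We now have $b^y-b^{y'}=2^{x'}$. Thus $h=b-1$ is a power of $2$, and $y'=0$. Further, $[y]_b$ is a power of $2$ congruent to $y$ modulo $h$, where $0<y<h$. It is therefore less than $h$, and so $y=1$. Consequently $E=h$ and $\kappa=h-1$. Since $2^n>b^2-3b>h^2/2$, we have $h^2\mid2^n$, and
$$
2^n-b^m-\kappa\equiv-(m+1)h\pmod{h^2}.
$$
As $3\leq m+1\leq h-3$, the left side has absolute value at least $3h>2E$, a contradiction.
\end{proof}

\begin{lem}\label{nested}
Let $\{u,w\}=\{a,b\}$. Let $U_1<U_2<U$ be powers of $u$, and $W_0<W_3<W$ powers of $w$, all with exponents at most $K$. Then
$$
U+W_0,\quad U_1+W,\quad U_2+W,\quad U+W_3
$$
is not an arithmetic progression.
\end{lem}

\begin{proof}
Suppose that it is. Then
\begin{equation}\label{n0}
W_3-W_0=3(U_2-U_1)\quad\mbox{and}\quad W-W_0=(U-U_1)+(U_2-U_1).
\end{equation}
Choose a power $X$ of $u$ and a power $Y$ of $w$ such that
$$
U_2=U_1X^\sigma,\quad U=U_1X^k,\quad W_3=W_0Y^\tau,\quad W=W_0Y^l,\quad \gcd(\sigma,k)=\gcd(\tau,l)=1.
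$$
Here $1\leq\sigma<k\leq K$ and $1\leq\tau<l\leq K$. The integers $[\sigma]_X$ and $[k]_X$ are coprime, as are $[\tau]_Y$ and $[l]_Y$. Equating the greatest common divisor of the left sides in (\ref{n0}) with that of the right sides, we find that
\begin{equation}\label{n1}
W_0(Y-1)=\delta U_1(X-1),\quad\mbox{where}\quad\delta=\gcd\big(3[\sigma]_X,\ [k]_X+[\sigma]_X\big)\in\{1,3\}.
\end{equation}
Division of (\ref{n0}) by (\ref{n1}) gives
\begin{equation}\label{n2}
\delta[\tau]_Y=3[\sigma]_X\quad\mbox{and}\quad\delta[l]_Y=[k]_X+[\sigma]_X.
\end{equation}
Modulo $\gcd(X,Y)$, these read $\delta\equiv3$ and $\delta\equiv2$. Thus $u$ and $w$ are coprime, and (\ref{n1}) shows that
$$
U_1\mid Y-1\quad\mbox{and}\quad W_0\mid3(X-1).
$$

We next show that $X$ and $Y$ are both large. From (\ref{n2}),
$$
3(X^k-1)=\delta(X-1)\big(3[l]_Y-[\tau]_Y\big)\quad\mbox{and}\quad3\delta(Y^l-1)=3(Y-1)\big([k]_X+[\sigma]_X\big).
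$$
It follows that
$$
\min\{U_1,X^k\}\ \big|\ 3+\delta(X-1)(3l-\tau)\quad\mbox{and}\quad\min\{W_0,Y^l\}\ \big|\ 3\delta+3(Y-1)(k+\sigma).
$$
The right sides are positive, and are $O(KX)$ and $O(KY)$ respectively. On the other hand, (\ref{n1}) gives $U_1\gg Y/X$ and $W_0\gg X/Y$, while the second equation in (\ref{n2}) gives $X^k>Y/2$ and $Y^l>X/3$. Therefore
\begin{equation}\label{n3}
Y\ll KX^2\quad\mbox{and}\quad X\ll KY^2.
\end{equation}
One of $X,Y$ is at least $b$, so both exceed $b^{1/3}$.

Reducing (\ref{n2}) modulo $\min\{U_1,X\}$ shows that this number divides $\delta(l-\tau)+1$. Hence $U_1\ll K$. By (\ref{n1}), $Y-1$ divides $\delta U_1(X-1)$, and so
$$
Y\ll KX\quad\mbox{and}\quad\gcd(X-1,Y-1)\gg Y/K.
$$
In particular, this greatest common divisor exceeds $3K$. Taking it as a modulus in (\ref{n2}), we obtain the equations
$$
\delta\tau=3\sigma\quad\mbox{and}\quad\delta l=k+\sigma.
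$$

If $\delta=1$, then $\tau=3\sigma$. Since $X<Y^3$ by (\ref{n3}), we have
$$
3[\sigma]_X<[3]_Y[\sigma]_{Y^3}=[\tau]_Y,
$$
contrary to (\ref{n2}). If $\delta=3$, then $\tau=\sigma$ and $[\sigma]_Y=[\sigma]_X$. As $X\neq Y$, we get $\sigma=1$ and $k=3l-1$. But $Y<X^2$, so
$$
3[l]_Y<6X^{2l-2}<X^{3l-2}<[k]_X,
$$
again contrary to (\ref{n2}).
\end{proof}

%------------------------------
\section{Three or four powers of $b$ : the proof of Theorem \ref{main}}\label{rest}
%------------------------------

By Proposition \ref{depprop}, we may assume that $a$ and $b$ are multiplicatively independent. By Corollary \ref{bound}, a suitable choice of $C$ then ensures that $b$ is large and that all exponents are at most $K-1$. By Proposition \ref{twoprop}, we may assume that the $y_i$ take at least three values. Put
$$
m=\max_i y_i\geq2\quad\mbox{and}\quad J=\{i:y_i=m\},
$$
so that $|J|\leq2$. If $|J|=1$, reverse if necessary so that $J=\{0\}$ or $\{1\}$. Choose $c=(c_0,c_1,c_2,c_3)$ from the table
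$$
\begin{array}{c|c}
J&c\\ \hline
\{0\}&(0,1,-2,1)\\
\{1\}&(1,0,-3,2)\\
\{0,1\},\ \{2,3\},\ \{0,2\},\ \{1,3\}&(1,-1,-1,1)\\
\{0,3\},\ \{1,2\}&(1,-3,3,-1).
\end{array}
$$
In each row, $\sum c_i=\sum ic_i=\sum_{i\in J}c_i=0$. Hence
\begin{equation}\label{rel}
\sum_{i=0}^3c_iA_i=-\sum_{i\notin J}c_iB_i.
\end{equation}
On the right, the $B_i$ are not all equal, and no nonempty proper subsum of the coefficients vanishes. The highest power of $b$ there thus has a nonzero total coefficient, and so the right side is nonzero. It is also $O(b^{m-1})$. Reducing the left side and applying Lemma \ref{red}, we obtain a partition of $\{i:c_i\neq0\}$ into a set $Z$ and a nonempty set $R$ with
\begin{equation}\label{ZR}
\sum_{i\in Z}c_iA_i=0\qquad\mbox{and}\qquad A_i\ll b^{m-1}\quad(i\in R).
\end{equation}

If $i\notin J\cup Z$, then $i\in R$ and $T_i\ll b^{m-1}$. But every term other than the smallest exceeds a third of the largest, and hence exceeds $b^m/3$. Therefore
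\begin{equation}\label{cover}
|J\cup Z|\geq3\quad\mbox{and}\quad\{1,2\}\subseteq J\cup Z.
\end{equation}
Moreover, some $i\notin J$ has $T_i>b^m/3$, and for this index $i\in Z$ and $A_i\gg b^m$. The vanishing sum in (\ref{ZR}) thus has two or three terms, and so has no vanishing proper subsum. Applying Lemma \ref{red} to it, with its smallest power omitted, we see that all its powers are of comparable size. That is,
\begin{equation}\label{big}
A_i\gg b^m\quad(i\in Z).
\end{equation}
Either $|R|=1$, or $|R|=|Z|=|J|=2$.

\subsection{The case $|R|=1$}

Let $R=\{k\}$ and $h=b-1$. Reducing the equation in (\ref{ZR}) modulo $a-1$, and (\ref{rel}) modulo $h$, gives
$$
a-1\mid c_k\quad\mbox{and}\quad h\mid c_kA_k.
$$
So $a\leq4$ is a power of a prime $p$, and $h$ is divisible by a power $q\geq h/3$ of $p$.

As $b$ is large, there is a power $H$ of $p$ between $b^{4/3}$ and $b^{5/3}$ such that none of the four $A_i$ lies in $[H/10,H)$. Then $H\mid q^2\mid h^2$. Put $A_i'=A_i$ if $A_i<H$, and $A'_i=0$ otherwise. We have
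$$
T_i-1\equiv A'_i+hy_i\pmod H\qquad\mbox{and}\qquad0\leq A'_i+hy_i<H/5.
$$
The second differences of the sequence $A'_i+hy_i$ are therefore multiples of $H$ of absolute value less than $H$, and so they vanish. In other words, $\ell(i)=y_i+A_i'/h$ is an affine function of $i$. By (\ref{big}) and $m\geq2$,
\begin{equation}\label{line}
\ell(i)\geq y_i\ \mbox{ for all } i,\qquad\ell(i)=y_i\ \mbox{ for } i\in Z.
\end{equation}

If $J=\{0\}$, then $Z=\{1,2\}$ by (\ref{cover}). Since $\ell(0)\geq m>\ell(1)$, the function $\ell$ is decreasing, and so $y_1>y_2$. Now (\ref{rel}) gives $A_3=2B_2-B_1-B_3<0$, which is absurd.

If $J=\{1\}$, then $2\in Z$. As $3A_2\neq2A_3$, we have $Z=\{0,2\}$. This gives the contradiction
$$
m\leq\ell(1)=(y_0+y_2)/2<m.
$$

If $|J|=2$, then $|Z|=3$. We cannot have $J\subset Z$, since $\ell$ would then be constant and three of the $y_i$ would equal $m$. Thus $J=\{j,k\}$ with $j\in Z$, and (\ref{line}) gives $\ell(k)\geq\ell(j)>\ell(i)$ for both $i\notin J$. Reversing if necessary, we have $j=2$ and $k=3$. Now (\ref{ZR}) reads $A_0=A_1+A_2$, whence $A_0=2A_1$. By (\ref{big}),
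$$
T_3=3T_1-2T_0=3B_1-2B_0-A_1<0,
$$
again a contradiction. So the case $|R|=1$ does not occur.

\subsection{The case $|R|=2$ and $Z\cap J\neq\emptyset$}

By (\ref{cover}), $Z$ and $J$ have exactly one common element.

Suppose that $c=(1,-1,-1,1)$. Write $Z=\{i,k\}$ and $J=\{j,k\}$, and let $l$ be the fourth index. Then $c_i=c_j=-c_k=-c_l$, $A_i=A_k$ and $B_j=B_k$, so
$$
T_l=T_i+T_j-T_k=A_j+B_i.
$$
With this representation of $T_l$, only two powers of $b$ occur in the progression, and Proposition \ref{twoprop} applies.

Suppose that $c=(1,-3,3,-1)$. The two coefficients indexed by $Z$ have opposite signs, so $Z=\{0,1\}$ or $\{2,3\}$. After reversal we may take $Z=\{0,1\}$. Then $A_0=3A_1$, so $a=3$, and $J=\{1,2\}$ by (\ref{cover}). From (\ref{rel}) and $T_1+T_3=2T_2$, we obtain
$$
3A_2-B_3=A_3-B_0=:\kappa\qquad\mbox{and}\qquad A_1-b^m-\kappa=-(A_2+A_3).
$$
Since $B_0\neq B_3$, either $A_3\leq A_2$ or $A_3\geq9A_2$. In both cases $A_2+A_3\leq2|A_3-3A_2|$. This contradicts Lemma \ref{pillai}, with $E=|A_3-3A_2|$.

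\subsection{The case $|R|=2$ and $Z\cap J=\emptyset$}

Take $D>0$, and write $Z=\{i,j\}$ and $J=R=\{k,l\}$, with $i<j$ and $k<l$. Since $c_i=-c_j$, we have $A_i=A_j=a^n$, say. By (\ref{ZR}) and (\ref{big}), $A_k<A_l<a^n$. Also $B_i<B_j<b^m$.

If $c=(1,-3,3,-1)$, the progression is of the shape excluded by Lemma \ref{nested}. If $c=(1,-1,-1,1)$, then $j-i=l-k$ and $|i-k|\leq2$. Hence $A_l-B_j=A_k-B_i=:\kappa$, and
$$
|a^n-b^m-\kappa|=|T_i-T_k|\leq2D\leq2(B_j-B_i),
$$
contrary to Lemma \ref{pillai}. Theorem \ref{main} follows. \qed

%------------------------------
\section{Three terms : the proofs of Theorem \ref{three} and Corollary \ref{conj}}\label{secthree}
%------------------------------

We begin by solving an equation singled out in Section 9 of \cite{Be}. Its solutions are those predicted there.

\begin{lem}\label{kruk}
Suppose that $b>2$ and $2b^y-b^z-1=2^x$, with $x,y,z$ nonnegative integers. Then $b=2^k+1$ for some $k\geq1$, $z\in\{0,y\}$, and either $y=1$ or $(b,y)=(3,2)$.
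\end{lem}

\begin{proof}
Reduction modulo $b-1$ gives $b=2^k+1$. Positivity gives $y\geq1$ and $z\leq y$. If $z\in\{0,y\}$, then $b^y-1$ is a power of $2$. In this case, if $y>1$, then $[y]_b$ is even, so $y$ is even and $b^{y/2}\pm1$ are both powers of $2$. Hence $(b,y)=(3,2)$.

Suppose that $0<z<y$. Then $2[y]_b-[z]_b=2^{x-k}>1$, so $z$ is even. If $b=3$, reduction modulo $8$ shows that $y$ is also even, and we obtain a solution of the same kind with $b=9$. We may thus assume that $k\geq2$.

For $r\geq1$, the order of $2$ modulo $2^r+1$ is $2r$. Since $2^x\equiv-1\pmod{2^k+1}$, we have $x\equiv k\pmod{2k}$. Modulo the odd number $2^{k-1}+1$ we have $b\equiv-1$, and so $2^x\equiv2(-1)^y-2$. Hence $y$ is odd and $2^{x-2}\equiv-1$, which gives $x-2\equiv k-1\pmod{2k-2}$. The two congruences for $x$ disagree modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Consider equation (\ref{M}). The sum of powers of $b$ has no vanishing subsum. Suppose that the sum of powers of $a$ has one. Then $a=2$ and, after reversal if necessary,
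$$
A_2=2A_1\quad\mbox{and}\quad A_0=2B_1-B_0-B_2.
$$
Thus $b-1$ divides $A_0$, so $b$ is odd and the least of the $B_i$ is $1$. By positivity, $B_0,B_2\leq B_1$. Lemma \ref{kruk} now shows that $\beta=B_1$ is as in the theorem, and that $(B_0,B_2)$ is $(1,1)$, $(1,\beta)$ or $(\beta,1)$. These give the progressions (\ref{fam}).

Otherwise, all six powers are at most $64|M|$ by Lemma \ref{red}, and Proposition \ref{stewart} bounds the terms. To count these progressions, split
$$
A_0-2A_1+A_2+B_0-2B_1+B_2=0
$$
into minimal vanishing subsums. There are $O(1)$ possible splittings, and each subsum involves some $A_i$ and some $B_j$. After division by the term containing $B_j$, Proposition \ref{ess}, with $n\leq5$ and $r\leq10$, leaves $O(1)$ possibilities for the ratios of the terms of the subsum. By multiplicative independence, $A_i/B_j$ determines $B_j$, and hence the ratios determine all of these terms.
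\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
If $(a,b)=(2,2^k+1)$, then (\ref{fam}) gives infinitely many $3$-term progressions. If $a$ and $b$ are dependent, so does $2,\ 1+G,\ 2G$, as $G>1$ runs over their common powers. If $(a,b)=(2^d,2^c)$ with $\gcd(c,d)=1$, choose $i\geq0$ with $c\mid i$ and $d\mid i+1$. Then (\ref{d3}), with $Q=2^i$ and $P=2^{i+jcd}$, lies in $S_{a,b}$ for every $j\geq1$.

By Theorem \ref{three} and Proposition \ref{depprop}, it remains to show that there are $O(1)$ four-term progressions when $a$ and $b$ are independent. By Theorem \ref{three}, we need only count those in which both $T_0,T_1,T_2$ and $T_1,T_2,T_3$ are among the discarded progressions. Then one of $T_0,T_2$ and one of $T_1,T_3$ belong to the set of numbers $\beta$ and $2\beta-1$, which has at most four elements. Two terms and their positions determine the progression.
\end{proof}

%------------------------------
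\section{Infinite families : the proof of Corollary \ref{count}}\label{families}
%------------------------------

Dependent pairs contribute $O((\log X)^2)$ by Proposition \ref{depprop}, and progressions with $N+3D\leq C$ contribute $O(1)$. For the others, the exponents $s,t,y,z$ in Theorem \ref{main} are $O((\log X)^{11})$ by Corollary \ref{bound}. For given exponents, each of (II) and (III) allows at most one value of $b$. We may therefore restrict attention to (I). Here $(a,b)$ is a zero of
$$
F(u,v)=v^y-v^z-\rho(u^t-u^s),\qquad\rho\in\{2,1/2\},\quad y>z,\quad t>s.
$$
Give $u$ weight $y$ and $v$ weight $t$. The leading part of $F$ is then $v^y-\rho u^t$, which is irreducible over $\mathbb Q$ by Eisenstein's criterion at $2$. Hence $F$ is irreducible. By Proposition \ref{ccdn}, the exponents with $\max\{t,y\}\geq3$ contribute $O_\varepsilon(X^{1/3+\varepsilon})$ pairs in total.

If $t=y=2$, we have the Pell-type equation
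$$
(2b-z)^2-\rho(2a-s)^2=4^{1-z}-\rho\,4^{1-s},
$$
which has $O(\log X)$ solutions with $a<b\leq X$. If $t=1$, then $b>a$ forces $y=1$ and $b=2a-1$. This gives $X/2+O(1)$ pairs. Finally, $t=2$ and $y=1$ give the four families
$$
b=2a^2-1,\qquad b=2a^2-2a+1,\qquad b=\frac{a^2+1}2\quad(a\mbox{ odd}),\qquad b=\frac{a^2-a+2}2.
$$
Each of the first three has $\sqrt{X/2}+O(1)$ members with $b\leq X$, and the last has $2\sqrt{X/2}+O(1)$. Any two of these five families have $O(1)$ pairs in common, and the corollary follows. \qed

%------------------------------
\section{Concluding remarks}
%------------------------------

Two things separate Theorem \ref{main} from a complete list like the one given in \cite{Be} for five terms. First, we have not enumerated the exceptional quadruples, and the constant $C$ supplied by the proof is much too large for a direct search. Secondly, we have not solved the equations
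$$
b^y-b^z=2^{\pm1}(a^t-a^s),\qquad b^y-b^z=2^t-3\cdot2^s,\qquad b^y-b^z=3^t+3^s
$$
with bases and exponents all varying, although Corollary \ref{bound} reduces this to a finite computation for any given independent pair $(a,b)$. Every solution with $y\neq z$ (and $t\neq s$ in the last equation) yields a $4$-term progression, so any more explicit classification would have to solve these equations. They have isolated solutions as well as parametric ones: the progression in $S_{22,78}$ noted in \cite{Be} comes from $78^3-78^2=2(22^4-22)$.

\begin{thebibliography}{9}

\bibitem{BW} A. Baker and G. W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. 442 (1993), 19--62.

\bibitem{BeP} M. A. Bennett, \emph{On some exponential equations of S. S. Pillai}, Canad. J. Math. 53 (2001), 897--922.

\bibitem{Be} M. A. Bennett, \emph{Arithmetic progressions in sumsets of geometric progressions}, arXiv:2512.03498.

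\bibitem{CCDN} W. Castryck, R. Cluckers, P. Dittmann and K. H. Nguyen, \emph{The dimension growth conjecture, polynomial in the degree and without logarithmic factors}, Algebra Number Theory 14 (2020), 2261--2294.

\bibitem{CHZ} H. Chen, F. Huang and S. Zhang, \emph{On the length of an arithmetic progression of the form $3^x+2^y$}, arXiv:2401.14125.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002), 807--836.

\bibitem{St} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. Reine Angew. Math. 319 (1980), 63--72.

\bibitem{Zi} V. Ziegler, \emph{Effective results for linear equations in members of two recurrence sequences}, arXiv:1804.10453.

\end{thebibliography}

\end{document}
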